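# Markov-Modulated MaxWeight in Heavy Traffic: Gamma Limits and the Cost of Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a generalized switch with one bottleneck, MaxWeight is known to minimize the workload in heavy traffic, and its scaled queue lengths have an exponential limit. These theorems assume finitely many channel states and schedules. We allow Markov modulation on a general state space, so that the capacity region can be curved, and we show that both conclusions fail. Our contributions are: (i) We prove that the limit under MaxWeight is a Gamma law, with an explicit shape determined by the order of contact between the capacity region and its tangent hyperplane; (ii) We show that, with nondegenerate noise, MaxWeight is optimal only where the boundary is flat to infinite order; (iii) We give a modification that uses the normal vector and is optimal for every capacity region; (iv) We prove that every policy based only on the current queue lengths and channel state is suboptimal at almost every curved boundary point. In a symmetric fading downlink with $n$ users, the mean delay of MaxWeight is almost $n$ times the optimum.

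## 1. Introduction

The generalized switch is a standard model of queues that compete for service in a random environment. In each time slot the environment determines a set of feasible service vectors, and MaxWeight [22] picks the one with the largest inner product with the queue lengths. Stolyar [21] proved that, with a single bottleneck, this rule minimizes the workload in heavy traffic without using the arrival rates. Later work showed that the scaled steady-state queue lengths have an exponential limit [6, 9]. These theorems assume finitely many environment states and service vectors, so the capacity region is a polytope.

A main application of the model is the downlink of a wireless base station. There, fading gains are continuous random variables and transmit power can be divided continuously among users. Either feature can make the capacity region curved.

Hurtado-Lange and Grosof [8] recently treated a countably infinite modulating chain for Join-the-Shortest-Queue (JSQ). They obtained an exponential limit and proposed the generalized switch as future work. One might expect the same answer there, with an adjusted variance. We show that the answer is different.

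On a facet of a polytope, the scheduler can trade service between queues at no cost. On a curved boundary, every trade loses a little capacity. Under MaxWeight this loss has the same order as the spare capacity, so it survives in the limit. Our contributions are as follows.

1. We find the heavy-traffic distribution under MaxWeight for a general modulating chain. It is exponential on facets and Gamma at curved points (Theorem 1).
2. With no regularity assumption on the boundary, we show that MaxWeight can be optimal only at points that are flat to infinite order. For analytic or semialgebraic regions, this gives an exact criterion (Theorem 2).
3. We restore optimality for every capacity region by a small change of weights, which requires the normal vector at the load point (Theorem 3).
4. We show that some such information is necessary. No rule based on the current queue lengths and channel state is optimal on a set of curved points of positive measure (Theorem 4).

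Section 2 reviews the literature, Section 3 states the results, and Section 4 outlines the proofs. Section 5 treats the workload under an arbitrary policy, and Section 6 proves the four theorems. Section 7 gives examples and Section 8 concludes.

## 2. Prior Work

### 2.1 MaxWeight in heavy traffic

Stolyar [21] proved convergence to reflected Brownian motion, and workload optimality, under Complete Resource Pooling (CRP). The exponential rule has a similar optimality property [19]. For i.i.d. environments, the steady state was analyzed by the drift method [6], the transform method [9, 23] and Stein's method [25]. Other work treats the unscaled queue differences [20], systems without CRP [10], and response-time optimal scheduling [24]. In all of these analyses the capacity region is a polytope.

### 2.2 Markov-modulated parameters

Mou and Maguluri [16] studied the input-queued switch with Markovian arrivals. Hurtado-Lange and Grosof [8] used the Poisson equation to compute the covariance between a function of the environment and a transform of the queue lengths. Our Lemma 1 extends their identity to general Lipschitz functions. The table compares the closest results.

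| Reference | [21] | [6, 9] | [8] | This paper |
|---|---|---|---|---|
| Model | Generalized switch | Generalized switch | JSQ | Generalized switch |
| Environment | Finite Markov | Finite i.i.d. | Countable Markov | General Markov |
| Capacity region | Polytope | Polytope | Interval | Convex |
| Limit | Reflected Brownian motion | Exponential | Exponential | Gamma |

### 2.3 Curvature and related ideas

Curvature is known to matter in cost–delay tradeoffs [2]. The closest observation to ours is due to Huang and Neely [7]. They bound backlog fluctuations around a Lagrange multiplier on a logarithmic scale in polyhedral problems, and on a square-root scale in smooth ones. W. Dai [5] states a reflected diffusion limit and an optimality result for nonpolyhedral MIMO regions, in a different, continuous-time model. That limit has no curvature term. Our results show that such a term is needed in the slotted model.

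Bessel and Gamma limits arise in polling systems, where the loss comes from switchover times [4]. The idea of reshaping the MaxWeight weights appears in [15], and the benefit of balancing less aggressively appears in [18]. Theorem 4 is modeled on Le Cam's theorem that superefficiency is confined to null sets [13]. Neely [17] previously used estimation bounds to prove a scheduling converse. Our volume bound is a discrete-time version of the Alexandrov–Krylov estimate [12].

## 3. Model and Main Results

Let $\{Z_t\}$ be a stationary Markov chain on a Polish space, with kernel $P$ and marginal $\pi$. Put $\beta_t(z)=\sup_{|f|\le1}|P^tf(z)-\int f\,d\pi|$ and $\beta_t=\mathbb E\beta_t(Z_0)$. We assume
$$\sum_{t\ge1}\beta_t<\infty. \tag{1}$$
This covers i.i.d. sequences, finite irreducible aperiodic chains, and many polynomially mixing chains. Independent randomness in the arrivals is included by appending an i.i.d. coordinate to $Z_t$.

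There are $n\ge2$ queues. In state $z$, the arrivals are $a^\epsilon(z)\in\mathbb R^n_+$, and the scheduler picks a vector from a nonempty compact set $S(z)\subset\mathbb R_+^n$. Both are measurable in $z$ and uniformly bounded. The queues evolve by
$$q_{t+1}=(q_t+a^\epsilon(Z_t)-s_t)^+=q_t+a^\epsilon(Z_t)-s_t+u_t,\qquad s_t\in S(Z_t). \tag{2}$$
The unused service satisfies $0\le u_t\le s_t$ and $\langle q_{t+1},u_t\rangle=0$.

A *steady state* is a stationary process $(q_t,s_t,Z_t)$ obeying (2), such that $Z_{t+1}$ has law $P(Z_t,\cdot)$ given the history up to time $t$. We omit the time index when $t=0$.

The set of mean service vectors
$$\mathcal C=\{\mathbb E\,s(Z): s(\cdot)\text{ measurable},\ s(z)\in\operatorname{conv}S(z)\}$$
is compact and convex, with support function $h(w)=\mathbb E\max_{s\in S(Z)}\langle w,s\rangle$ [1]. The capacity region consists of the nonnegative vectors dominated by a point of $\mathcal C$.

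Fix $\nu\in\mathcal C$ and a unit vector $c$, both with positive coordinates, such that $\langle c,\nu\rangle=h(c)=:\mu$. Define $U(w)=h(w)-\langle w,\nu\rangle\ge0$. We assume CRP, meaning that $c$ is the only outer unit normal to the capacity region at $\nu$:
$$U(c+x)>0\quad\text{for all }x\perp c,\ x\ne0. \tag{3}$$
In heavy traffic, $\mathbb Ea^\epsilon(Z)=(1-\epsilon)\nu$ and $a^\epsilon\to a^0$ in $L^1(\pi)$ as $\epsilon\downarrow0$. The *workload* and the *imbalance* are
$$r=\langle c,q\rangle,\qquad y=q-rc.$$

Choose $s^*(z)\in\operatorname{conv}S(z)$ with mean $\nu$. After a change on a null set, $s^*(z)$ maximizes $\langle c,\cdot\rangle$ over $\operatorname{conv}S(z)$ for every $z$. Put $\xi=a^0-s^*$ and
$$\Sigma=\sum_{t\in\mathbb Z}\mathbb E\big[\xi(Z_0)\xi(Z_t)^\top\big],\qquad \sigma^2=\langle c,\Sigma c\rangle,\qquad m=\frac{\sigma^2}{2\mu}.$$
The series converges by (1). We assume $\sigma^2>0$. Proposition 1 will show that every policy has $\liminf\epsilon\mathbb Er\ge m$.

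**Definition 1.** A family of steady states is *heavy-traffic optimal* if $\epsilon\mathbb Er\to m$ as $\epsilon\downarrow0$.

**Definition 2.** Let $x$ range over $c^\perp$. The point $\nu$ is

- *flat* if $U(c+x)\ge\gamma|x|$ for some $\gamma>0$;
- *regular with contact matrix $D$* if $U(c+x)=o(|x|)$ as $x\to0$, the matrix $D$ is symmetric, $Dc=0$, and
$$\lim_{x\to0}\frac{U(e^\tau c+e^{\tau D}x)}{U(c+x)}=1\quad\text{for every }\tau\in\mathbb R; \tag{4}$$
- *curved* if $U(c+x)=\frac12\langle x,Ax\rangle+o(|x|^2)$, with $A$ positive definite on $c^\perp$.

To interpret these conditions, let $\psi(v)=\inf\{t:\nu+v-tc\in\mathcal C\}$, for $v\perp c$, be the depth of the boundary below the tangent hyperplane. Then $\psi$ and $U(c+\cdot)$ are Legendre conjugates.

Flat means that $\psi=0$ near $0$, so $\nu$ lies inside a facet. This is the only case that occurs for a polytope under CRP.

Suppose instead that $\psi(v)\sim\sum_jb_j|v_j|^{\alpha_j}$ in orthonormal coordinates, with $b_j>0$ and $\alpha_j>1$. Then $U(c+x)\sim\sum_jb_j'|x_j|^{\alpha_j/(\alpha_j-1)}$, so $\nu$ is regular with $D=\operatorname{diag}(1/\alpha_j)$ on $c^\perp$.

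A $C^2$ boundary point with positive Gauss curvature is curved. Every curved point is regular, with $D=\frac12(I-cc^\top)$.

**Definition 3.** *MaxWeight* and *damped MaxWeight* choose $s\in\arg\max_{s\in S(Z)}\langle w(q),s\rangle$, where $w(0)=0$ and
$$w(q)=rc+\chi y,\qquad \chi=1\ \text{(MaxWeight)},\qquad\chi=|y|/|q|\ \text{(damped)}.$$

Both policies have steady states for a suitable tie-breaking rule (Appendix B). The results hold for any tie-breaking and any choice of steady states.

### 3.1 Main results

**Theorem 1.** *Consider MaxWeight. Set $k=1$ if $\nu$ is flat, and*
$$k=1+\frac{\operatorname{tr}(D\Sigma)}{\sigma^2}$$
*if $\nu$ is regular with contact matrix $D$. In both cases $\epsilon\mathbb Er\to km$ and $\epsilon q\Rightarrow\Upsilon c$, where $\Upsilon$ has the Gamma law*
$$\mathbb Ee^{-\theta\Upsilon}=(1+m\theta)^{-k}.$$
*In particular, at a curved point $k=\frac12\big(1+\operatorname{tr}\Sigma/\sigma^2\big)$.*

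The amount of curvature does not appear in the last formula. Any positive curvature, however small, multiplies the limiting mean workload by the same factor $k$.

The next theorem needs no regularity. Its assumption on $\Sigma$ holds, for example, when the arrivals contain independent noise with nonsingular covariance.

**Theorem 2.** *Suppose $\Sigma$ is positive definite and MaxWeight is heavy-traffic optimal. Then for every $p>1$ we have $U(c+x)\ge|x|^p$ for all small $x\perp c$, and $\psi$ vanishes to infinite order at $0$.*

*Consequently, suppose $\Sigma$ is positive definite, and either $\mathcal C$ is semialgebraic or $\psi$ is real analytic near $0$. Then MaxWeight is heavy-traffic optimal if and only if $\nu$ is flat.*

The lower bound $m$ can nevertheless always be attained.

**Theorem 3.** *Damped MaxWeight is heavy-traffic optimal at every point satisfying (3). Under this policy $\epsilon q\Rightarrow\Upsilon c$, where $\Upsilon$ is exponential with mean $m$.*

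Damped MaxWeight needs to know $c$. The classical theory offers a single rule that is optimal at all CRP points, and our last result shows that no such rule exists for curved regions.

For this result, fix the chain $Z$ and the sets $S(z)$, and let $\nu$ vary over a set $\mathcal N$ of curved points. The arrivals are $a^{\nu,\epsilon}(Z_t,\zeta_t)$, where the $\zeta_t$ are i.i.d. and independent of $Z$. They are uniformly bounded and, for each $\nu$, satisfy the assumptions above with modulating chain $(Z_t,\zeta_t)$.

A *queue-length policy* is a family of measurable rules $s_t=\phi^\epsilon(q_t,Z_t)$. It may depend on $\epsilon$ and on the channel statistics, but not on $\nu$. Examples are MaxWeight-$\alpha$, the exponential rule and the log rule. Randomized rules are covered by enlarging $Z$.

**Theorem 4.** *Suppose there are $\eta,\rho>0$ with the following properties for all $z$, all $\nu\in\mathcal N$ and all small $\epsilon$:*

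1. *$P(z,\cdot)\ge\eta\pi$;*
2. *the law of $a^{\nu,\epsilon}(z,\zeta)$ dominates $\eta$ times Lebesgue measure on a ball $B(a_0,2\rho)$, where $a_0$ may depend on $\nu$ and $\epsilon$.*

*Then, for every queue-length policy, the set of $\nu\in\mathcal N$ at which it is heavy-traffic optimal has $(n-1)$-dimensional Hausdorff measure zero.*

Condition 2 prevents the scheduler from storing information in the low-order digits of the queue lengths.

## 4. Proof Roadmap and Methodological Contributions

**Where the Gamma law comes from.** This paragraph is heuristic and is not used later. At a curved point, MaxWeight moves the mean service vector along the boundary by order $|y|/r$. This weak restoring force lets $|y|$ grow to order $\sqrt r$. The lost capacity is then of order $(|y|/r)^2\approx1/r$, which is comparable to $\epsilon$. So the workload behaves like a Bessel process with drift, whose stationary law is Gamma.

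**The transform method.** In [8, 9], the lost capacity is concentrated on states with negligible scaled workload, and the drift equation gives the transform directly. Here the equation contains an unknown term: the workload times the lost capacity. Identifying this term gives a differential equation for the transform.

**Identifying the loss.** We compare the chosen schedule with the best schedule for the weights $e^\tau rc+e^{\tau D}y$. By (4), this change of weights leaves $U$ asymptotically unchanged. Convexity then gives one inequality for each $\tau$, and the two signs of $\tau$ give an equality. We never need the distribution of $y$.

**The Poisson equation.** The schedule is discontinuous in $q$, but the maximal weight is Lipschitz. We apply the Poisson equation only to Lipschitz functions, which is why (1) suffices.

**The converse.** An optimal policy must balance so gently that $q$ spreads over a large region. The regions for different load points are essentially disjoint, and they do not all fit in a ball of radius $O(1/\epsilon)$.

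## 5. Workload Warm-Up

This section applies to any policy. Throughout, $K$ is a finite constant that may change from line to line. It does not depend on $\epsilon$ or, unless stated, on the cutoffs $\delta$ and $N$. Since $c$ is positive, $|q|\le Kr$ on the orthant.

Write $\xi^\epsilon=a^\epsilon-s^*$ and
$$v=s-s^*(Z),\qquad d=-\langle c,v\rangle\ge0,\qquad b=u-v,\qquad \ell=\langle c,b\rangle=d+\langle c,u\rangle.$$
Thus $q_1-q_0=\xi^\epsilon(Z_0)+b$, and $\ell\ge0$ is the capacity lost in one slot.

If $F(q_1)-F(q_0)$ is integrable, then its mean is zero. This follows by truncating $F$ and using dominated convergence. In particular,
$$\mathbb Eb=\epsilon\nu,\qquad\mathbb E\ell=\epsilon\mu,\qquad\mathbb E|u|\le K\epsilon. \tag{5}$$

### 5.1 Poisson equation for the switch

**Lemma 1.** *Let $G(q,z)$ be measurable and $L$-Lipschitz in $q$, with $G(0,\cdot)$ bounded. Put $\bar G(q)=\int G(q,z)\pi(dz)$ and $G^\Delta(z)=G(q_1,z)-G(q_0,z)$. If $\mathbb E|q|<\infty$ or $G$ is bounded, then*
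$$\mathbb EG(q,Z)-\mathbb E\bar G(q)=\sum_{t\ge1}\mathcal E_t,\qquad \mathcal E_t=\mathbb E\Big[G^\Delta(Z_t)-\int G^\Delta d\pi\Big].$$
*Moreover, $|\mathcal E_t|\le\mathbb E[\beta_t(Z_0)\sup|G^\Delta|]\le KL\beta_t$.*

*Proof.* Let $\tilde G=G-\bar G$. By stationarity, $\mathbb E\tilde G(q_1,Z_t)=\mathbb E\tilde G(q_0,Z_{t-1})$. Hence
$$\sum_{t=1}^N\mathcal E_t=\mathbb E\tilde G(q_0,Z_0)-\mathbb E\tilde G(q_0,Z_N).$$
The history up to time $0$ determines $q_0$ and $q_1$. Given this history, $Z_t$ has law $P^t(Z_0,\cdot)$. This proves the bound on $\mathcal E_t$. It also bounds the last term in absolute value by $\mathbb E[\beta_N(Z_0)\sup_z|G(q_0,z)|]$, which tends to zero by dominated convergence. ∎

The series equals $\mathbb E[V(q_1,Z_1)-V(q_0,Z_1)]$, where $V(q,\cdot)=\sum_{t\ge0}P^t\tilde G(q,\cdot)$ solves the Poisson equation for $G(q,\cdot)$.

**Lemma 2.** *Suppose $\mathbb E|q|<\infty$ for each $\epsilon$. Let $F=F_\epsilon$ be $C^3$ on the orthant, with*
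$$\sup|\nabla^2F|\le K,\qquad \sup|\nabla^3F|\to0,\qquad \mathbb E|\nabla^2F(q)\,b|\to0.$$
*Then*
$$\mathbb E\langle\nabla F(q),b\rangle=\epsilon\,\mathbb E\langle\nabla F(q),\nu\rangle-\tfrac12\mathbb E\operatorname{tr}\big(\Sigma\nabla^2F(q)\big)+o(1).$$

*Proof.* Write $J=\nabla^2F(q_0)$. The hypotheses give $J(q_1-q_0)-J\xi(Z_0)\to0$ in $L^1$. Set the drift of $F$ to zero and expand:
$$0=\mathbb E\langle\nabla F,b\rangle+\mathbb E\langle\nabla F,\xi^\epsilon(Z_0)\rangle+\tfrac12\mathbb E\langle J\xi(Z_0),\xi(Z_0)\rangle+o(1).$$
Apply Lemma 1 to $G=\langle\nabla F(q),\xi^\epsilon(z)\rangle$. Here $\bar G=-\epsilon\langle\nabla F,\nu\rangle$, and
$$\mathcal E_t=\mathbb E\langle\nabla F(q_1)-\nabla F(q_0),\,\xi^\epsilon(Z_t)+\epsilon\nu\rangle=\mathbb E\langle J\xi(Z_0),\xi(Z_t)\rangle+o(1).$$

For each $t\ge0$, apply Lemma 1 again to $\langle\nabla^2F(q)\xi(z),P^t\xi(z)\rangle$, whose Lipschitz constant is $o(1)$. This gives
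$$\mathbb E\langle J\xi(Z_0),\xi(Z_t)\rangle=\mathbb E\operatorname{tr}(J\Gamma_t)+o(1),\qquad\Gamma_t=\mathbb E[\xi(Z_0)\xi(Z_t)^\top].$$
Both $\mathcal E_t$ and $\Gamma_t$ are $O(\beta_t)$ uniformly in $\epsilon$, so the errors sum to $o(1)$. Finally, $\Sigma=\Gamma_0+\sum_{t\ge1}(\Gamma_t+\Gamma_t^\top)$. ∎

### 5.2 The transform of the scaled workload

**Proposition 1.** *Suppose $\mathbb E|q|<\infty$ for each $\epsilon$. Fix $\theta\ge0$ and write $g=e^{-\theta\epsilon r}$. Then*
$$(1+m\theta)\,\mathbb Eg=\frac{\mathbb E[g\ell]}{\epsilon\mu}+o(1)\le1+o(1), \tag{6}$$
$$(1+m\theta)\,\mathbb E[\epsilon rg]=m\,\mathbb Eg+\frac{\mathbb E[gr\ell]}{\mu}+o(1). \tag{7}$$
*Hence $\liminf\epsilon\mathbb Er\ge m$, and the family is heavy-traffic optimal if and only if $\mathbb E[r\ell]\to0$. In that case $\epsilon r$ converges to an exponential law with mean $m$.*

*Proof.* Use Lemma 2 with $F=\epsilon^{-2}f(\epsilon r)$, first for $f'(x)=e^{-\theta x}$ and then for $f'(x)=xe^{-\theta x}$. The lemma applies because $|\nabla^2F\,b|\le K\ell$. This gives (6) and (7).

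At $\theta=0$, (7) reads $\epsilon\mathbb Er=m+\mathbb E[r\ell]/\mu+o(1)$. If $\mathbb E[r\ell]\to0$, then $\mathbb E[(1-g)\ell]\le\theta\epsilon\mathbb E[r\ell]=o(\epsilon)$. So (5) and (6) give $\mathbb Eg\to(1+m\theta)^{-1}$. ∎

By (6) and Markov's inequality,
$$\lim_{N\to\infty}\limsup_{\epsilon\downarrow0}\mathbb P(\epsilon r\le1/N)=0. \tag{8}$$
In particular, $r\to\infty$ in probability.

## 6. Generalization to the Switch

Define
$$H(w,z)=\max_{s\in S(z)}\langle w,s-s^*(z)\rangle.$$
In $w$, this function is nonnegative, convex, positively homogeneous and $K$-Lipschitz. It satisfies $H(c,z)=0$ and $\mathbb EH(w,Z)=U(w)$. Under any policy, $\langle w,v\rangle\le H(w,Z)$ for all $w$.

### 6.1 State space collapse

Under either policy of Definition 3, $\chi\langle y,v\rangle-rd=H(w(q),Z)\ge0$. Since $0<\chi\le1$ when $y\neq0$, we get
$$0\le rd\le\chi\langle y,v\rangle,\qquad \langle y,v\rangle\ge\langle q,v\rangle\ge H(w(q),Z). \tag{9}$$
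Let $O_\delta$ be the event $\{|y|>\delta r\}$.

**Proposition 2.** *The following hold under either policy of Definition 3.*

*(a) For small $\epsilon$, $\ \epsilon\mathbb E|q|+\mathbb E\langle y,v\rangle+\mathbb E[r\ell]+\mathbb EU(w(q))\le K$.*

*(b) For each $\delta>0$, $\ \mathbb E[(1+|q|);O_\delta]\to0$.*

*(c) The quantities $\epsilon\mathbb E|y|$, $\mathbb E[|y|\ell]$ and $\mathbb E[|q||u|]$ tend to zero.*

*(d) Under MaxWeight at a flat point, $\lim_{N\to\infty}\limsup_{\epsilon\downarrow0}\mathbb E[|y|;|y|>N]=0$.*

The proof is in Appendix A. Part (b) replaces the uniform moment bounds on $y$ that are used in the polyhedral theory.

### 6.2 The exponential limits

By Propositions 1 and 2(c), both of the following proofs reduce to showing $\mathbb E[rd]\to0$.

*Proof of Theorem 3.* Off $O_\delta$ we have $\chi\le\delta$. So (9) gives
$$\mathbb E[rd]\le\delta\,\mathbb E\langle y,v\rangle+K\mathbb E[|q|;O_\delta]\le K\delta+o(1).$$
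Let $\delta\downarrow0$. ∎

*Proof of Theorem 1 at a flat point.* For fixed $x$ and $z$, the function $t\mapsto H(x+tc,z)$ is nonincreasing. Call its limit $H_\infty(x,z)$. These functions of $x$ are uniformly Lipschitz, so for fixed $N$,
$$\Lambda_M(z):=\sup_{|x|\le N}\big[H(x+Mc/2,z)-H_\infty(x,z)\big]\to0\quad\text{as }M\to\infty.$$
Also $\Lambda_M\le KN$.

We have $H(y+rc/2,Z)\ge\langle q-rc/2,v\rangle=H(q,Z)+rd/2$. Hence $rd\le2\Lambda_M(Z)$ when $r\ge M$ and $|y|\le N$. In all cases, $rd\le K|y|$ by (9). Therefore
$$\mathbb E[rd]\le2\mathbb E\Lambda_M(Z)+KN\,\mathbb P(r<M)+K\mathbb E[|y|;|y|>N].$$
Let $\epsilon\downarrow0$, then $M\to\infty$, then $N\to\infty$, using (8) and Proposition 2(d). ∎

### 6.3 The Gamma limit

With $x$ now ranging over $\mathbb R^n$, put
$$\omega_\delta(z)=\delta^{-1}\max_{|x|\le\delta}H(c+x,z)\le K.$$
The ball of radius $\delta$ lies in the convex hull of the points $\pm\delta\sqrt n\,e_j$. So $\mathbb E\omega_\delta(Z)\le\delta^{-1}\sum_{j,\pm}U(c\pm\delta\sqrt n\,e_j)$. By homogeneity of $U$, as $\delta\downarrow0$,
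$$\mathbb E\omega_\delta(Z)\to0\ \text{ at a regular point},\qquad\mathbb E\omega_\delta(Z)\le K\delta\ \text{ at a curved point}. \tag{10}$$
Taking $x=\delta v/|v|$ shows that, under any policy,
$$|v|\le d/\delta+\omega_\delta(Z). \tag{11}$$

*Proof of Theorem 1 at a regular point.* By (5), (10) and (11), $\mathbb E|b|\to0$. Fix $\theta\ge0$ and $\tau\in\mathbb R$, and write
$$g=e^{-\theta\epsilon r},\qquad B=e^{\tau D}-I,\qquad T=I+B+(e^\tau-1)cc^\top.$$
Then $Bc=0$ and $Tq=e^\tau rc+e^{\tau D}y$. We will repeatedly use the bound $\theta\epsilon|q|g\le K$.

**Step 1: the drift of the imbalance.** Let $F=\frac12\langle y,By\rangle g$. It has bounded second derivatives and third derivatives of order $\epsilon$. Moreover,
$$\nabla F=gBy+O(|y|)\,c,\qquad\nabla^2F=gB+O(\epsilon|y|).$$
Lemma 2 and Proposition 2(c) give
$$\mathbb E[g\langle By,b\rangle]=-\tfrac12\operatorname{tr}(B\Sigma)\,\mathbb Eg+o(1). \tag{12}$$

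**Step 2: the change of weights has negligible mean effect.** Let $G(q,z)=g\,[H(Tq,z)-H(q,z)]$, which is $K$-Lipschitz in $q$. We claim that
$$\mathbb EG(q,Z)\to0. \tag{13}$$

By (4), $|U(Tq)-U(q)|\le\varepsilon_\delta U(q)$ off $O_\delta$, where $\varepsilon_\delta\to0$ as $\delta\downarrow0$. On $O_\delta$ the difference is at most $K|q|$. Proposition 2(a,b) therefore gives $\mathbb E\bar G(q)\to0$.

By Lemma 1 and (1), it remains to show that $\mathcal E_t\to0$ for each $t$. The convex function $H(\cdot,z)$ lies between $0$ and $2\delta\omega_{2\delta}(z)$ on the ball $|w-c|\le2\delta$. Its subgradients on $|w-c|\le\delta$ therefore have norm at most $2\omega_{2\delta}(z)$. By homogeneity, it is $2\omega_{2\delta}(z)$-Lipschitz on the convex cone $\{|y|\le\delta r\}$.

By Proposition 2(b), the four vectors $q_0,q_1,Tq_0,Tq_1$ lie in this cone with probability tending to one. On that event, $|G^\Delta(z)|\le K\omega_{2\delta}(z)$ for all $z$. Thus $\limsup|\mathcal E_t|\le K\mathbb E\omega_{2\delta}(Z)$. Letting $\delta\downarrow0$ proves (13).

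**Step 3: identifying the loss.** MaxWeight gives $\langle q,v\rangle=H(q,Z)$, while $\langle Tq,v\rangle\le H(Tq,Z)$. Therefore
$$\langle By,b\rangle+(e^\tau-1)r\ell=\langle Tq-q,\,u-v\rangle\ge H(q,Z)-H(Tq,Z)-K|q||u|.$$
Multiply by $g$ and take expectations. By (12), (13) and Proposition 2(c),
$$(e^\tau-1)\,\mathbb E[gr\ell]\ge\tfrac12\operatorname{tr}\big((e^{\tau D}-I)\Sigma\big)\,\mathbb Eg+o(1).$$
Divide by $e^\tau-1$, let $\epsilon\downarrow0$, and then let $\tau\to0$ from each side. The two resulting inequalities give
$$\mathbb E[gr\ell]=\tfrac12\operatorname{tr}(D\Sigma)\,\mathbb Eg+o(1).$$

**Step 4: solving for the transform.** Substituting into (7) gives
$$(1+m\theta)\,\mathbb E[\epsilon re^{-\theta\epsilon r}]=km\,\mathbb Ee^{-\theta\epsilon r}+o(1).$$
At $\theta=0$ this says $\epsilon\mathbb Er\to km$, so $\epsilon r$ is tight. The Laplace transform $\mathcal L$ of any subsequential limit satisfies
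$$(1+m\theta)\mathcal L'(\theta)=-km\,\mathcal L(\theta)\quad(\theta>0),\qquad\mathcal L(0+)=1.$$
Hence $\mathcal L(\theta)=(1+m\theta)^{-k}$. Finally, $\epsilon y\to0$ by Proposition 2(c). ∎

### 6.4 Optimality forces flatness

*Proof of Theorem 2.* For $t>0$, let
$$R(t)=t^{-1}\max\{|x|:x\perp c,\ U(c+x)\le t\}.$$
By (3) and convexity, $R$ is finite and nonincreasing, and $tR(t)\to0$ as $t\downarrow0$. We will show that $R(t)=t^{-o(1)}$. We may assume $R(t)\to\infty$ as $t\downarrow 0$.

Fix $\lambda\in(0,1)$. Abbreviate $R=R(\epsilon)$ and $R'=R(\lambda\epsilon)\ge R$. Choose a unit vector $\hat x\perp c$ with $U(c+\lambda\epsilon R'\hat x)\le\lambda\epsilon$. Then
$$\lambda\epsilon R'\langle\hat x,v\rangle_+\le d+H(c+\lambda\epsilon R'\hat x,Z). \tag{14}$$
Taking expectations gives $\mathbb E\langle\hat x,v\rangle_+\to0$. Together with (5), this yields $\mathbb E|\langle\hat x,b\rangle|\to0$.

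Let $g_0=\epsilon re^{-\epsilon r}\le\min(1,\epsilon r)$. Optimality means $\mathbb E[r\ell]\to0$, so (14) also gives
$$\mathbb E[g_0\langle\hat x,v\rangle_+]\le\frac{\epsilon\mathbb E[r\ell]+\lambda\epsilon}{\lambda\epsilon R'}=\frac{1+o(1)}{R'}.$$

Take $f(x)=\log(1+e^x)$ and $F(q)=R^2f(\langle\hat x,q\rangle/R)\,g_0$. Since $f(x)\le1+|x|$ and $\epsilon R\to0$, we have, uniformly on the orthant,
$$\nabla F=Rf'g_0\hat x+O(R)\,c,\qquad\nabla^2F=f''g_0\,\hat x\hat x^\top+O(\epsilon R),\qquad\nabla^3F=o(1).$$
So Lemma 2 applies. Using (5) and $0\le f'\le1$,
$$\tfrac12\langle\hat x,\Sigma\hat x\rangle\,\mathbb E[f''g_0]\le R\,\mathbb E[g_0\langle\hat x,v\rangle_+]+o(1)\le R/R'+o(1). \tag{15}$$

By (8) and Proposition 2(a), there is an $N$ such that the event $\{1/N\le\epsilon r\le N,\ U(q)\le N\}$ has probability at least $1/2$ for small $\epsilon$. On this event $U(c+y/r)\le N/r$, and so $|y|\le NR(N/r)\le NR(\epsilon)$. The left side of (15) is therefore at least a constant $\kappa>0$ that does not depend on $\lambda$.

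Thus $R(\lambda\epsilon)\le(2/\kappa)R(\epsilon)$ for all small $\epsilon$. Iterating,
$$\limsup_{t\downarrow0}\frac{\log R(t)}{\log(1/t)}\le\frac{\log(2/\kappa)}{\log(1/\lambda)}.$$
Letting $\lambda\downarrow0$ gives $R(t)=t^{-o(1)}$. Since $|x|\le tR(t)$ for $t=U(c+x)$, we obtain $U(c+x)\ge|x|^p$ near $0$ for every $p>1$. Taking Legendre conjugates gives $\psi(v)=O(|v|^\alpha)$ for every $\alpha$.

If $\psi$ is analytic, it then vanishes near $0$, so $\nu$ is flat. If $\mathcal C$ is semialgebraic, then $t\mapsto\min\{U(c+x):x\perp c,\,|x|=t\}$ is positive and semialgebraic. It is therefore asymptotic to a constant times a power of $t$. That power must be $1$, so $\nu$ is flat by convexity. The converse is Theorem 1. ∎

### 6.5 No queue-length policy is universally optimal

We use two facts about a convex function $f$ on $\mathbb R^n$. Its distributional Laplacian $\Delta f$ is a nonnegative measure that dominates the trace of its almost-everywhere Hessian.

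**Transport.** Let $E$ be bounded, open and nonempty, and let $\mathcal K$ be a convex body. There is a convex $f$, with all subgradients in $\mathcal K$, whose Hessian has determinant $\operatorname{vol}\mathcal K/\operatorname{vol}E$ almost everywhere on $E$ [3, 14]. By the arithmetic–geometric mean inequality,
$$\Delta f\ge n\,(\operatorname{vol}\mathcal K/\operatorname{vol}E)^{1/n}\,dx\quad\text{on }E. \tag{16}$$

**Jensen gap.** If a bounded random vector $a$ satisfies condition 2 of Theorem 4, then for some $\kappa=\kappa(n,\eta,\rho)>0$,
$$\mathbb Ef(x+a)\ge f(x+\mathbb Ea)+\kappa\,\Delta f\big(B(x+a_0,\rho)\big). \tag{17}$$
To see this, replace the uniform component of the law of $a$ by an atom at $a_0$. This preserves the mean. It lowers $\mathbb Ef(x+a)$ by at least the last term, because the spherical mean of $f$ at radius $t$ grows at rate $\Delta f(B_t)/\operatorname{area}(\partial B_t)$. Jensen's inequality then gives (17).

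*Proof of Theorem 4.*

**Step 1: an optimal policy has $\mathbb E|v|=o(\sqrt\epsilon)$.** Fix a curved point at which the policy is optimal. Let $g=e^{-\theta\epsilon r}$ with $\theta>0$. Use (10), (11), and Lemma 1 for $G=g\,\omega_\delta(z)$. With $K$ independent of $\theta$, we get
$$\mathbb E[g|v|]\le\frac{\epsilon\mu}{\delta}+K\delta\,\mathbb Eg+K\theta\epsilon,\qquad\mathbb E[(1-g)|v|]\le\frac{\theta\epsilon\,\mathbb E[r\ell]}{\delta}+K\delta.$$
Take $\delta=\sqrt{\theta\epsilon}$ in the first bound and $\delta=\sqrt{\epsilon/\theta}$ in the second. By (6) and $\mathbb E[r\ell]\to0$, we obtain $\limsup\epsilon^{-1/2}\mathbb E|v|\le K/\sqrt\theta$. Let $\theta\to\infty$.

For an integer $N$ and $\gamma>0$, let $\mathcal N_\epsilon(N,\gamma)$ be the set of $\nu\in\mathcal N$ at which $\phi^\epsilon$ has a steady state with
$$\epsilon\mathbb E|q|\le N,\qquad\mathbb E|u|\le N\epsilon,\qquad\mathbb E|v|\le\gamma\sqrt\epsilon.$$
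We have shown that the optimal points lie in
$$\bigcup_N\ \bigcap_{\gamma>0}\ \liminf_{i\to\infty}\mathcal N_{1/i}(N,\gamma). \tag{18}$$
Fix $N$, put $\delta=\gamma\sqrt\epsilon$, and take $\epsilon$ small enough that $\epsilon\le\delta$. Constants below may depend on $N$, but not on $\nu$, $\gamma$ or $\epsilon$.

**Step 2: each load point has its own region.** Let $\nu\in\mathcal N_\epsilon(N,\gamma)$ and $\bar\phi(q)=\int\phi^\epsilon(q,z)\pi(dz)$. Condition 1 gives
$$\delta\ge\mathbb E\int|\phi^\epsilon(q_1,z)-s^*(z)|\,P(Z_0,dz)\ge\eta\,\mathbb E|\bar\phi(q_1)-\nu|.$$
Write $X=q+a-s$, so that $q_1=X^+$, and write $Y=q+a_0-s$. Define
$$\mathcal G_\nu=\{x\in\mathbb R^n:|x|\le K_1/\epsilon,\ |\bar\phi(x^+)-\nu|\le K_1\delta\}.$$
By Markov's inequality, $\mathbb P(X\notin\mathcal G_\nu)\le K/K_1$.

Tile $\mathbb R^n$ by congruent cubes of diameter $\rho$. Call a cube *$\nu$-good* if more than half of its volume lies in $\mathcal G_\nu$. Given $(q,Z)$, the law of $X$ dominates $\eta\,dx$ on the cube containing $Y$. If that cube is not good, then $X\notin\mathcal G_\nu$ with conditional probability at least $\eta/2$ times its volume. We can therefore fix $K_1$ so that $Y$ lies in a $\nu$-good cube with probability at least $1/2$.

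**Step 3: each region is large.** Let $M_\nu$ be the number of $\nu$-good cubes. We claim that
$$M_\nu\ge\epsilon^{-1}\delta^{1-n}/K. \tag{19}$$

Put $\bar a(z)=\mathbb Ea^{\nu,\epsilon}(z,\zeta)$. By condition 1, the Poisson equation $V-PV=\bar a-s^*+\epsilon\nu$ has a solution with $|V|\le K$. Let $E$ be the open neighborhood of radius $2\rho+\sup|V|$ of the union of the good cubes. Then $\operatorname{vol}E\le KM_\nu$. Also, $B(Y+V(Z_1),\rho)\subset E$ with probability at least $1/2$.

Choose $f$ as in (16) for the cylinder
$$\mathcal K=\{p:|\langle c,p\rangle|\le1/\epsilon,\ |p-\langle c,p\rangle c|\le1/\delta\}.$$
Then $f$ is $1$-Lipschitz for the norm $\|x\|_*=|\langle c,x\rangle|/\epsilon+|x-\langle c,x\rangle c|/\delta$.

Apply (17) to the arrivals, conditionally on $(q,Z_0,Z_1)$. Then apply Jensen's inequality to $Z_1$, using $\bar a-s+PV=V-v-\epsilon\nu$ at $Z_0$. This gives
$$\begin{aligned}\mathbb Ef(q_1+V(Z_1))&\ge\mathbb Ef(X+V(Z_1))-\mathbb E\|u\|_*\\&\ge\mathbb Ef\big(q+V(Z_0)-v-\epsilon\nu\big)+\kappa\,\mathbb E\,\Delta f\big(B(Y+V(Z_1),\rho)\big)-\mathbb E\|u\|_*.\end{aligned}$$
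The left side equals $\mathbb Ef(q+V(Z_0))$, which is finite. By (16),
$$\Big(\frac{\operatorname{vol}\mathcal K}{\operatorname{vol}E}\Big)^{1/n}\le K\big(\mathbb E\|u\|_*+\mathbb E\|v\|_*+\epsilon\|\nu\|_*\big)\le K.$$
The last step uses $\mathbb E|u|\le N\epsilon$, $\mathbb Ed\le\epsilon\mu$, $\mathbb E|v|\le\delta$ and $\epsilon\le\delta$. This proves (19).

**Step 4: packing.** If $|\nu-\nu'|>2K_1\delta$, then $\mathcal G_\nu$ and $\mathcal G_{\nu'}$ are disjoint, because $\bar\phi$ is the same function for both. So no cube is good for both points. All good cubes lie in a ball of radius $K/\epsilon$.

By (19), a maximal $2K_1\delta$-separated subset of $\mathcal N_\epsilon(N,\gamma)$ has at most $K(\delta/\epsilon)^{n-1}$ points. Hence $\mathcal N_\epsilon(N,\gamma)$ is covered by balls of radius $2K_1\delta$ with
$$\sum(\text{diameter})^{n-1}\le K(\delta^2/\epsilon)^{n-1}=K\gamma^{2(n-1)}.$$
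The radii tend to zero with $\epsilon$. So each set $\bigcap_{i\ge i_0}\mathcal N_{1/i}(N,\gamma)$ has Hausdorff measure at most $K\gamma^{2(n-1)}$. Hausdorff measure is a regular outer measure, so the increasing union over $i_0$ obeys the same bound. Letting $\gamma\downarrow0$ shows that (18) is null. ∎

## 7. Examples

### 7.1 A fading downlink

Let the channel rates $z_1,\dots,z_n$ be uniform on $[0,1]$, independently across users and slots. One user is served per slot, so $S(z)=\{z_1e_1,\dots,z_ne_n\}$. For positive $w$,
$$\partial_jh(w)=\int_0^1t\prod_{i\ne j}\min(1,tw_j/w_i)\,dt.$$
Take $c=\mathbf 1/\sqrt n$, so that $\nu=\mathbf 1/(n+1)$. The Hessian of $h$ at $\mathbf 1$ is $(nI-\mathbf 1\mathbf 1^\top)/(n+1)$, so $\nu$ is curved.

Let the arrivals be independent Bernoulli variables with mean $(1-\epsilon)/(n+1)$. The rule $s^*$ serves the best channel, and a direct computation gives
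$$\sigma^2=\frac1{n+2},\qquad\operatorname{tr}\Sigma=\frac n{n+2}+\frac{n(n-1)}{(n+1)^2},\qquad k=n-\frac{n-1}{2(n+1)^2}.$$
Here the workload is proportional to the total queue length. By Theorems 1 and 3 and Little's law, the mean delay under MaxWeight is asymptotically $k$ times the optimum. For two users, $k=35/18$.

### 7.2 A countable environment

Countably many states, as in [8], are enough to destroy the exponential limit. Take $n=2$ and $p>1$. Let the states be $i\in\mathbb Z\setminus\{0\}$, with
$$\pi_i\propto|i|^{-p},\qquad S(i)=\{(1+1/i,\,0),\ (0,\,1-1/i)\}.$$
For $c=\mathbf 1/\sqrt2$, as $t\to0$,
$$U(1+t,1-t)=2\sum_{i\ge1}\pi_i\,(|t|-1/i)_+\sim\text{const}\cdot|t|^p.$$
So $\nu$ is regular with $D=(1-1/p)(I-cc^\top)$, and
$$k=1+\Big(1-\frac1p\Big)\frac{\operatorname{tr}\Sigma-\sigma^2}{\sigma^2}.$$
For an i.i.d. environment with independent arrivals, $\operatorname{tr}\Sigma>\sigma^2$, so $k>1$. The effect is therefore present without any slow mixing.

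## 8. Conclusion

The exponential limit and the heavy-traffic optimality of MaxWeight both depend on the flatness of the capacity region. At regular points the limit is Gamma, and its shape parameter is the factor by which MaxWeight exceeds the optimal mean workload. This excess can be removed when the normal vector is known. Under the conditions of Theorem 4, a policy that sees only the current queues and channel can remove it on at most a null set of curved points.

We have assumed CRP and bounded arrivals and service. We have not obtained rates of convergence, or the MaxWeight limit at points that are neither flat nor regular. Curved regions with several bottlenecks remain open.

## Appendix A. Proof of State Space Collapse

**Part (a).** Let $F_N$ be the convex radial function with gradient $p_N(q)=q\min(1,N/|q|)$. This gradient is bounded and $1$-Lipschitz. Since $|x^+|\le|x|$,
$$F_N(q_1)-F_N(q)\le\langle p_N(q),\xi^\epsilon(Z)-v\rangle+K.$$
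Take expectations and apply Lemma 1 to the bounded function $\langle p_N(q),\xi^\epsilon(z)\rangle$. This gives
$$\epsilon\mathbb E\langle p_N(q),\nu\rangle+\mathbb E\langle p_N(q),v\rangle\le K.$$
By (9) and monotone convergence, $\epsilon\mathbb E|q|+\mathbb E\langle q,v\rangle\le K$.

Now (7) bounds $\mathbb E[r\ell]$, and hence $\mathbb E\langle y,v\rangle=\mathbb E\langle q,v\rangle+\mathbb E[rd]$. By (9), $\mathbb EH(w(q),Z)\le K$. Since $w$ is Lipschitz, Lemma 1 gives $\mathbb EU(w(q))\le K$.

**A drift bound.** Let $W=|y|-\delta r-N$, with $0\le\delta\le1$ and $N\ge0$. Suppose that, for some $\gamma>0$,
$$U(w(q))\ge\gamma|y|\quad\text{whenever }W>0. \tag{20}$$
Put $F=\frac12W_+^2$, and $\varphi=W_+/|y|$ with $\varphi=0$ when $W\le0$. Then $\nabla F=\varphi\,(y-\delta|y|c)$.

We have $0\le\varphi\le1$, and $|\nabla\varphi|\le2/|y|$ almost everywhere. Both $y-\delta|y|c$ and $H(w(q),z)$ are Lipschitz and $O(|y|)$. It follows that $\nabla F$ and
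$$G(q,z)=\langle\nabla F(q),\xi^\epsilon(z)\rangle-\varphi(q)H(w(q),z)$$
are $K$-Lipschitz, uniformly in $\delta$ and $N$.

Increments are bounded. So there is a constant $K_2$ such that $W\le0$ on the segment $[q_0,q_1]$, except on the event $\mathcal A=\{W(q_0)>-K_2\}$.

Since $\langle y_1,u\rangle=-r_1\langle c,u\rangle$, we have $\langle\nabla F(q_1),u\rangle\le0$. By (9), $\langle\nabla F(q),v\rangle\ge\varphi H(w(q),Z)$. Setting the drift of $F$ to zero therefore gives
$$0\le\mathbb EG(q,Z)+K\,\mathbb P(\mathcal A).$$
By (20), $\bar G\le(K\epsilon-\gamma)W_+$. Also, $G^\Delta$ vanishes off $\mathcal A$. Lemma 1 now yields
$$(\gamma-K\epsilon)\,\mathbb EW_+\le K\Big(\mathbb P(\mathcal A)+\sum_{t\ge1}\min\{\beta_t,\mathbb P(\mathcal A)\}\Big). \tag{21}$$
By (1), the right side tends to zero with $\mathbb P(\mathcal A)$.

**Part (b).** Take $N=0$ and $0<\delta\le1$. Condition (20) holds by (3), homogeneity and compactness. By part (a), for any $M>0$,
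$$\mathbb P(O_\delta)\le\mathbb P(r\le M)+K/(\gamma\delta M).$$
So $\mathbb P(O_\delta)\to0$ by (8). Then
$$\mathbb P(\mathcal A)\le\mathbb P(O_{\delta/2})+\mathbb P(\delta r\le2K_2)\to0,$$
and (21) gives $\mathbb EW_+\to0$. On $O_{2\delta}$ we have $W\ge\delta r\ge\delta|q|/K$. Since $\delta$ is arbitrary, (b) follows.

**Part (c).** Use $|y|\le\delta r+|q|\mathbb 1_{O_\delta}$, together with parts (a) and (b). This shows that $\epsilon\mathbb E|y|$ and $\mathbb E[|y|\ell]$ are at most $K\delta+o(1)$, for every $\delta$.

For the last quantity, take $\delta=\frac12\min_jc_j$. Off $O_\delta$, every queue has length at least $\delta r$, so $u\ne0$ forces $r\le K$. Hence $\mathbb E[|q||u|]\le K\mathbb E|u|+K\mathbb E[|q|;O_\delta]\to0$.

**Part (d).** Here $U(q)\ge\gamma|y|$ everywhere. So $\mathbb E|y|\le K$ by part (a), and (20) holds with $\delta=0$. For large $N$, $\mathbb P(\mathcal A)\le K/(N-K_2)$. By (21), $\limsup_{\epsilon\downarrow0}\mathbb E(|y|-N)_+\to0$ as $N\to\infty$. Finally, $\mathbb E[|y|;|y|>2N]\le2\mathbb E(|y|-N)_+$. ∎

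## Appendix B. Existence of Steady States

Fix $\epsilon$. Run either policy of Definition 3 from $q_0=0$, with $Z$ stationary and any measurable tie-breaking. Writing $q_t$ as the sum of its increments gives
$$\mathbb E\langle q_t,\xi^\epsilon(Z_t)+\epsilon\nu\rangle\le K\sum_{i\ge1}\beta_i.$$
With (9), this yields $\mathbb E|q_{t+1}|^2-\mathbb E|q_t|^2\le K-2\epsilon\mathbb E\langle q_t,\nu\rangle$. So the time-averaged laws of $(q_t,s_t,Z_t)$ are tight. Let $\mathsf Q$ be a limit point.

All these laws have $Z$-marginal $\pi$. Their convergence therefore extends to bounded functions that are measurable in $z$ and continuous in $(q,s)$ [11].

Apply this first to
$$\min\{1,\ \operatorname{dist}(s,S(z))+|H(w(q),z)-\langle w(q),s-s^*(z)\rangle|\}.$$
It shows that $s$ is $\mathsf Q$-almost surely a feasible maximizer. Next, for bounded continuous $f$, apply it to
$$\int f\big((q+a^\epsilon(z)-s)^+,z'\big)P(z,dz')-f(q,z).$$
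The time averages of its expectation telescope, so its $\mathsf Q$-integral is zero. Thus, if ties are broken by drawing $s$ from $\mathsf Q(\cdot\mid q,z)$, the $(q,Z)$-marginal of $\mathsf Q$ is invariant. ∎
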